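\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\bar{p}}
\newcommand{\bq}{\bar{q}}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\erk}{\hfill \ensuremath{\Diamond}}

\begin{document}

\title[Domination without monotone factors]{Stochastic domination without monotone factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quas and Soo asked whether an ergodic process that stochastically dominates a Bernoulli shift, and has no less entropy, can be mapped onto it by a factor that increases no coordinate. We show that the answer is no, even for a process that is isomorphic to a Bernoulli shift. Our example dominates the Bernoulli shift of density $p$, but for $q$ as small as $Cp/\log(1/p)$, all of its monotone joinings with the Bernoulli shift of density $q$ have a periodic factor. We also show that $p/\log(1/p)$ is the exact order of the threshold below which there are always monotone joinings arbitrarily close to randomized factors.
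\end{abstract}

\maketitle

\section{Introduction}

By a \dff{process} we mean a stationary sequence $X=(X_i)_{i\in\Z}$; its values are zeros and ones unless we say otherwise. We write $T$ for the left shift and $h(X)$ for the entropy of $X$. For $p\in(0,1)$, the \dff{Bernoulli shift} $B(p)$ is the i.i.d.\ process in which a one has probability $p$. Its entropy is $H(p):=-p\log p-(1-p)\log(1-p)$. A process $Y$ is a \dff{factor} of $X$ if it has the law of $\phi(X)$ for a measurable map $\phi$ that commutes with $T$, and it is a \dff{monotone factor} if we can also arrange that $\phi(X)_i\le X_i$ for all $i$. A finite-valued factor of an i.i.d.\ process is called a \dff{B-process}. Every B-process is isomorphic to a finite-valued i.i.d.\ process, by Ornstein's theory \cite{Orn}.

We say that $X$ \dff{stochastically dominates} $Y$ if they can be coupled so that $X_i\ge Y_i$ for all $i$. Averaging over shifts makes the pair $(X,Y)$ stationary, and we then call it a \dff{monotone joining}. A stationary system has \dff{eigenvalue $-1$} if it carries a nonzero square integrable function $f$ with $f\circ T=-f$. Factors of i.i.d.\ processes are mixing, so they do not have this eigenvalue.

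\begin{theorem}
\label{main}
For every sufficiently small $p>0$, there exists a B-process $X$ with $h(X)>H(p)$ that stochastically dominates $B(p)$ and has the following property. If
$$ \frac{10^5\,p}{\log(1/p)}\le q\le p,$$
then every monotone joining of $X$ and $B(q)$ has eigenvalue $-1$. In particular, no such joining is a factor of an i.i.d.\ process, and $B(q)$ is not a monotone factor of $X$.
\end{theorem}

Sinai \cite{Sinai} proved that a nonatomic ergodic system has every Bernoulli shift of no greater entropy as a factor. A monotone factor requires stochastic domination in addition to the entropy inequality, and Ball and Lyons \cite{Ball} asked whether these two conditions suffice for i.i.d.\ processes. Ball proved this for binary targets with a strict entropy gap, and the result was later extended to all finite alphabets.

\begin{theorem}[Quas and Soo \cite{QS}]
\label{old}
Let $X$ and $Y$ be i.i.d.\ processes with values in $\{0,\ldots,N-1\}$. If $X$ stochastically dominates $Y$ and $h(X)>h(Y)$, then $Y$ is a monotone factor of $X$.
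\end{theorem}

Soo \cite{Soo} treated a case of equal entropy, by proving that there is a monotone isomorphism from $B(p)$ to $B(1-p)$ when $p>\frac12$. In all of these results the source is i.i.d., whereas in Sinai's theorem it is arbitrary. Quas and Soo \cite[Question 2]{QS} asked whether the full monotone version of Sinai's theorem holds: if a nonatomic ergodic process dominates an i.i.d.\ process and has no less entropy, is the latter a monotone factor? They also asked \cite[Question 3]{QS} whether a nonatomic ergodic process that is both a factor of another one and dominated by it must be a monotone factor.

Theorem \ref{main} answers both questions in the negative. It does so with room to spare in each hypothesis: the source is isomorphic to a Bernoulli shift, and the ratios $q/p$ and $H(q)/h(X)$ can be arbitrarily small. It also shows that the independence of the target cannot be dropped from Theorem \ref{old}.

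\begin{corollary}
\label{reverse}
There exist an i.i.d.\ process with values in $\{0,1,2\}$ and a binary B-process of smaller entropy, such that the second is a factor of the first and is dominated by it, but is not a monotone factor of it.
\end{corollary}

The obstruction is not a shortage of randomness. Let $\xi=(\xi_i)_{i\in\Z}$ be an i.i.d.\ sequence of uniform random variables on $[0,1]$ that is independent of $X$. We call a factor $\phi(X,\xi)$ of the pair a \dff{randomized factor} of $X$. The most common way to verify domination produces one.

\begin{example}[The sequential coupling; compare \cite{LSS}]
Suppose that $g_i:=\P(X_i=1\mid X_j,\,j<i)\ge q$ almost surely. Set $Y_i:=X_i\one[\xi_i\le q/g_i]$. Given $(X_j,\xi_j)_{j<i}$, the probability that $Y_i=1$ is $q$. Thus $Y$ is a copy of $B(q)$ that lies below $X$ and is a randomized factor of $X$. \erk
\end{example}

We say that a joining $(X,Y)$ is an \dff{$\e$-almost factor} if it extends to a stationary triple $(X,Y,Z)$ such that $(X,Z)$ has the law of $(X,\phi(X,\xi))$ for some randomized factor, and $\P(Y_0\ne Z_0)<\e$. This is a randomized version of the almost factors in the Baire category proofs of \cite{QS,Soo}. Our second theorem determines, up to a constant, how much room is needed for monotone almost factors to exist.

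\begin{theorem}
\label{threshold}
Let $0<q\le p<1$.
\begin{enumerate}[(a)]
\item Suppose that $q\le\frac12$ and $H(q)\le p/14$. If a process $X$ stochastically dominates $B(p)$, then for every $\e>0$ there is a monotone joining of $X$ and $B(q)$ that is an $\e$-almost factor.
\item Suppose that $q^m\log(1/p^m)\ge 10^5p^m$ for some integer $m\ge1$. Then there exist $\e>0$ and a B-process $X$ that stochastically dominates $B(p)$, such that no monotone joining of $X$ and $B(q)$ is an $\e$-almost factor.
\end{enumerate}
\end{theorem}

Let $q_*(p)$ be the supremum of those $q\le p$ for which the conclusion of part (a) holds. Part (a), and part (b) with $m=1$, give absolute constants $c,C>0$ such that
$$ \frac{c\,p}{\log(2/p)}\le q_*(p)\le\frac{C\,p}{\log(2/p)}\quad\text{for all }p\in(0,1).$$
Taking $m$ large, the hypothesis of (b) holds for all $q\in[2^{-1/m}p,p]$. Hence $q_*(p)<p$ for every $p\in(0,1)$.

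The joinings in part (a) are exactly monotone and their second marginal is exactly $B(q)$, but we have not been able to make them exact factors.

\begin{question}
Suppose that an ergodic process $X$ stochastically dominates $B(p)$. Is $B(q)$ a monotone factor of $X$ for all sufficiently small $q>0$?
\end{question}

Other obstructions to equivariant monotone couplings are known. Mester \cite{Mester} found two stochastically ordered invariant processes on a nonamenable Cayley graph with no invariant monotone coupling, which cannot happen on $\Z$. Gurel-Gurevich and Peled \cite{GGP} proved that a Poisson process has no equivariant deterministic thickening. In the positive direction, Ray and Spinka \cite{RS} constructed monotone couplings that are factors of i.i.d.\ processes under conditions of Holley type.

We briefly describe the proofs. On each of a family of long blocks, the process $X$ is the union of two copies of $B(p)$, which we call options. Options in different blocks exclude one another along the edges of a graph, as the two species do in the Widom--Rowlinson model \cite{WR}. The position of a point carries about $\log(1/p)$ random bits. Using linear hash functions, in the manner of \cite{CW}, we spend one bit on each exclusion without changing the law of either option. A point of a copy of $B(q)$ then has on the order of $(q/p)\log(1/p)$ neighbors in the graph. When this number is large, every copy of $B(q)$ below $X$ is so well connected that it must favor one option in a typical block, and its choices reveal a parity. The blocks are laid out by a hierarchy of markers, an idea that goes back to Keane and Smorodinsky \cite{KS}.

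The proof of Theorem \ref{threshold}(a) is independent of this construction. We choose a coupling of maximal penalized entropy, as in \cite{Cs}, and estimate it using Han's inequality \cite{Han} and the sequential coupling argument of Marton \cite{Marton}.

\section{Joinings and eigenvalues}

Our process $X$ will be a factor of a larger stationary system $\omega$, which records all the random choices in its construction. Given a stationary triple $(X,Y,Z)$, we define its \dff{lift} $(\omega,Y,Z)$ by taking $\omega$ and $(Y,Z)$ to be conditionally independent given $X$. The lift is stationary. We lift pairs in the same way.

\begin{remark}
\label{lift}
If $(X,Z)$ has the law of $(X,\phi(X,\xi))$, then in the lift $(\omega,Z)$ has the law of $(\omega,\phi(X,\xi))$, with $\xi$ independent of $\omega$. So if $\omega$ is a factor of an i.i.d.\ process, then so is $(\omega,Z)$. \erk
\end{remark}

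\begin{lemma}
\label{project}
Let $\chi$ be a bounded function on a stationary system with $\chi\circ T=-\chi$. Let $\mathcal G$ be a shift-invariant sub-sigma-algebra. If $\E(\chi f)\ne0$ for some bounded $\mathcal G$-measurable $f$, then the factor defined by $\mathcal G$ has eigenvalue $-1$.
\end{lemma}

\begin{proof}
The function $\E(\chi\mid\mathcal G)$ is nonzero and changes sign under $T$.
\end{proof}

\section{Cells and links}
\label{cells}

From here until the end of Section \ref{detect}, we fix $p$, $q$, and $m$ as in Theorem \ref{threshold}(b). For Theorem \ref{main} we only need $m=1$. Set
$$\bp:=p^m,\qquad \bq:=q^m,\qquad t:=\bp/\bq,$$
so that $t\ge1$ and $\bp\le e^{-10^5t}$. Also set
$$K:=\lceil 50000\,t\rceil,\qquad \lambda:=2^K\bp,\qquad \nu:=2^K\bq=\lambda/t,\qquad d:=\lceil 3200/\nu\rceil.$$
Then
\begin{equation}
\label{small}
\nu\le\lambda\le\frac{1}{1000\,t}\qquad\text{and}\qquad 2^{-K}e^{7d\lambda}\le\frac{1}{1000\,t},
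\end{equation}
where the second bound uses $7d\lambda\le 23000\,t$.

\subsection{Cells}

A \dff{slot} is an interval of $m$ integers. A slot is a \dff{point} of a binary sequence $y$ if $y$ equals one throughout the slot. A \dff{cell} consists of $2^K$ consecutive slots, to which we assign \dff{labels} in the vector space $\F_2^K$ by a fixed bijection. A \dff{row} of size $N$ consists of $N$ consecutive cells, and its slots are numbered from left to right starting at zero. We say that a cell is \dff{single} for $y$ if it contains exactly one point of $y$. The mean number of points in a cell is $\lambda$ for $B(p)$ and $\nu$ for $B(q)$.

Each cell has $7d$ \dff{ports}, indexed by $\{0,\ldots,6\}\times\{1,\ldots,d\}$. We attach a vector to each index, and use the same vectors in all cells.

\begin{lemma}
\label{hash}
There exist vectors $g_{s,j}\in\F_2^K$, one for each port $(s,j)$, with the following property. If the ports are selected independently, each with probability at most $\lambda$, then the vectors of the selected ports are linearly dependent with probability at most $1/(1000\,t)$.
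\end{lemma}

\begin{proof}
By monotonicity, we may assume that each probability equals $\lambda$. Choose the vectors independently and uniformly. The sum over any nonempty set of ports vanishes with probability $2^{-K}$, and the expected number of subsets of the selected ports is $(1+\lambda)^{7d}$. So the probability of a linear dependence, averaged over the vectors, is at most $2^{-K}e^{7d\lambda}$. The lemma follows from \eqref{small}.
\end{proof}

\subsection{Links}

A \dff{link} of size $N$ is a simple $d$-regular bipartite graph between the cells of a first and a second row of size $N$, together with a numbering of the edges at each cell by $1,\ldots,d$, and a bit $c_e\in\F_2$ for each edge $e$.

A link can be installed in one of ten \dff{modes} $(s,s')\in\{0,1\}\times\{2,\ldots,6\}$. Suppose that the edge $e$ has number $j$ at its end in the first row and number $j'$ at its end in the second. In mode $(s,s')$ it occupies the ports $(s,j)$ and $(s',j')$, and we say that labels $\alpha$ and $\alpha'$ at its two ends \dff{agree} if
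\begin{equation}
\label{agree}
\langle g_{s,j},\alpha\rangle+\langle g_{s',j'},\alpha'\rangle=c_e \quad\text{in }\F_2 .
\end{equation}
An edge is \dff{open} for $y$ if both of its ends are single for $y$ and the labels of the two points agree.

Two disjoint rows of size $N$ are \dff{joined} in $y$ if the following holds in every mode: whenever $A$ and $A'$ are sets of single cells in the first and second rows, each of cardinality at least $\nu N/20$, there is an open edge between $A$ and $A'$.

\begin{lemma}
\label{joined}
For every positive multiple $N$ of $d$, there exists a link of size $N$ such that any two given disjoint rows of size $N$ are joined in $B(q)$ with probability at least $1-12e^{-\nu N/3}$.
\end{lemma}

\begin{proof}
We choose the link at random. Divide each row into $d$ groups of $N/d$ cells. Between each group of the first row and each group of the second, place an independent uniform perfect matching. Number the edges at a cell by the groups to which they lead. Let the $c_e$ be independent fair bits.

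The number of points of $B(q)$ in a row is binomial with mean $\nu N$, so it exceeds $2\nu N$ with probability at most $e^{-\nu N/3}$. Fix a sequence $y$ with at most $2\nu N$ points in each row, a mode, and sets $A$ and $A'$ as in the definition. Let $A_i$ and $A'_j$ be their intersections with the groups. The number $M_{ij}$ of edges between $A_i$ and $A_j'$ is hypergeometric. Given the graph, these edges are open independently with probability $\frac12$. Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{Hoeffding}, applied to the convex function $x\mapsto2^{-x}$, gives
$$\E\,2^{-M_{ij}}\le\Big(1-\frac{d|A_j'|}{2N}\Big)^{|A_i|}\le\exp\Big(-\frac{d|A_i||A_j'|}{2N}\Big).$$
Hence the probability that no open edge joins $A$ to $A'$ is at most
$$\exp\Big(-\frac{d|A||A'|}{2N}\Big)\le\exp\Big(-\frac{d\nu^2N}{800}\Big)\le e^{-4\nu N}.$$
There are ten modes and at most $2^{4\nu N}$ pairs $(A,A')$. So the probability that the rows are not joined, averaged over the link, is at most $2e^{-\nu N/3}+10e^{-\nu N}$. Some link does at least as well as the average.
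\end{proof}

We fix such a link for each $N$. The links and the vectors $g_{s,j}$ are deterministic from now on.

Finally, a row of size $N$ is \dff{regular} for $y$ if it has at least $0.98\,\nu N$ single cells, and the even-numbered slots and the odd-numbered slots each include between $0.49\,\nu N$ and $0.51\,\nu N$ points.

\begin{remark}
\label{regular}
A cell is single for $B(q)$ with probability at least $\nu(1-\nu)\ge0.999\,\nu$. By Chernoff's bounds, there is an absolute constant $c_1>0$ such that a given row of size $N$ is regular for $B(q)$ with probability at least $1-5e^{-c_1\nu N}$. \erk
\end{remark}

\section{Markers, blocks, and options}

Let $N_0$ be a large multiple of $d$, to be chosen in Section \ref{proofprop}. For $k\ge0$, set
$$N_k:=2^kN_0,\qquad n_k:=m2^KN_k,\qquad L_k:=400\cdot4^kn_0 .$$
Thus a row of size $N_k$ is an interval of length $n_k$.

\subsection{Markers}

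The \dff{markers of level $k$} are the points of a stationary renewal process on $\Z$ whose gaps are uniform on $\{L_k,L_k+1\}$. Different levels are independent. We denote a marker by its position, with its level understood.

The \dff{territory} of a marker $x$ of level $k$ is the interval $[x-n_k,x+3n_k)$. A marker is \dff{retained} if its territory meets no territory of a marker of higher level. The territories of retained markers are pairwise disjoint. The \dff{block} of a retained marker $x$ of level $k$ is the row $[x,x+n_k)$.

The \dff{parent} of a marker $x$ of level $k$ is the last marker of level $k+1$ at or to the left of $x$; it lies within distance $L_{k+1}$ of $x$. Since $L_{k+1}=4L_k$, a marker has at most five children. We give them \dff{ranks} in $\{0,\ldots,4\}$ from left to right.

\begin{lemma}
\label{markers}
The markers have the following properties.
\begin{enumerate}[(i)]
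\item Given the markers of levels at most $k$, each marker of level $k$ fails to be retained with probability at most $2^{-k}/50$.
\item The origin lies in some territory with probability at most $1/50$.
\item Almost surely, any two markers of level zero have a common ancestor.
\end{enumerate}
\end{lemma}

\begin{proof}
Markers of level $j$ have intensity at most $1/L_j$. So the probability in (i) is at most $\sum_{j>k}8n_j/L_j=2^{-k}/50$, and the one in (ii) is at most $\sum_{j\ge0}4n_j/L_j=1/50$.

For (iii), let $x<x'$ be consecutive markers of level $k$. The interval $(x,x']$ contains at most one marker of level $k+1$. Given the levels at most $k$, it contains one with probability at most $(L_k+1)/L_{k+1}\le\frac12$. Hence the parents of $x$ and $x'$ are equal or consecutive, and they are equal with conditional probability at least $\frac12$. It follows that consecutive markers of level zero almost surely have a common ancestor, which gives (iii).
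\end{proof}

Suppose that a marker of level $k$ and rank $r$ is retained, and that its parent is also retained. The block of the parent has two halves, indexed by $s\in\{0,1\}$, and each is a row of size $N_k$. We install the link of size $N_k$ from the block of the child to half $s$, in mode $(s,2+r)$. Each port of each cell is then occupied by at most one edge, and distinct edges at a cell lead to distinct cells.

\subsection{Options}

An \dff{option} is a pair $(x,a)$, where $x$ is a retained marker and $a\in\{0,1\}$. Options $(x,a)$ and $(x',a')$ are \dff{compatible} if
$$x+a\equiv x'+a'\pmod 2 .$$
This relation is unchanged when all the markers are shifted. We now define, conditionally on the markers, a random set $W_x^a$ of slots in the block of $x$ for every option $(x,a)$.

First, for each option $(x,a)$ and each cell $u$ in the block of $x$, choose an independent binomial random variable with parameters $2^K$ and $\bp$. This \dff{count} will be the number of elements of $W_x^a$ in $u$. The triple $(x,a,u)$ is \dff{solitary} if its count is one.

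A \dff{conflict} is a pair of solitary triples $(x,a,u)$ and $(x',a',u')$ such that $u$ and $u'$ are the ends of an edge and the two options are not compatible. Each edge at $u$ gives at most one conflict involving $(x,a,u)$. A solitary triple is \dff{free} if the vectors at the ports that its conflicts occupy in its own cell are linearly independent. A conflict is \dff{enforced} if both of its triples are free.

Next, give each enforced conflict an independent fair bit $\beta$. With the notation of \eqref{agree} for its edge, impose the equations
\begin{equation}
\label{enforce}
\langle g_{s,j},\alpha\rangle=\beta\qquad\text{and}\qquad\langle g_{s',j'},\alpha'\rangle=\beta+c_e+1
\end{equation}
on the labels $\alpha$ and $\alpha'$ of its two triples. The equations imposed on any one free triple are linearly independent. For each free triple $(x,a,u)$, choose a uniform solution of its equations, and put the slot of $u$ with this label in $W_x^a$. For each of the other triples, put in $W_x^a$ a uniform set of slots of $u$ whose cardinality is the count. All these choices are independent, given the counts and the bits.

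A cell $u$ in the block of $x$ is \dff{spoilt} if for some $a$ the triple $(x,a,u)$ has a positive count but is not free.

\begin{lemma}
\label{options}
Conditionally on the markers, the following hold.
\begin{enumerate}[(i)]
\item Consider a family of options in which any two that belong to a child and its parent are compatible. Then the sets $W_x^a$ in this family are independent, and each includes the slots of its block independently with probability $\bp$.
\item If two unspoilt cells are the ends of an edge, and they contain elements of $W_x^a$ and $W_{x'}^{a'}$ whose labels agree, then $(x,a)$ and $(x',a')$ are compatible.
\item A given block of level $k$ has more than $\nu N_k/20$ spoilt cells with probability at most $10^5d^2/(\nu^2N_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), condition also on the counts. No conflict has both of its options in the family. So the right-hand sides of all the equations imposed on the family are independent fair bits. A uniform solution of a linearly independent system with a uniform right-hand side is uniform on $\F_2^K$. Thus each triple in the family independently receives a uniform set of the prescribed cardinality. Since the counts are independent binomials, (i) follows.

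In (ii), both triples are free. If the options were not compatible, then the triples would form an enforced conflict, and \eqref{enforce} would contradict \eqref{agree}.

For (iii), a triple has count at least two with probability at most $\lambda^2$, and is solitary with probability at most $\lambda$. Given that it is solitary, its ports are occupied by conflicts independently, each with probability at most $\lambda$, because they lead to distinct cells. By \eqref{small} and Lemma \ref{hash}, a cell is spoilt with probability at most
$$2\Big(\lambda^2+\frac{\lambda}{1000\,t}\Big)\le\frac{\nu}{250}.$$
Two cells of the block are spoilt independently unless they have a common neighbor. So the number of spoilt cells has variance at most $(1+49d^2)N_k\le50d^2N_k$. Chebyshev's inequality gives (iii).
\end{proof}

\subsection{The process}

Given the markers and the sets $W_x^a$, we first define a process $X^\circ$. Outside the blocks it is i.i.d.\ with parameter $\min(2p,1)$. To each slot of each block we attach an independent \dff{filler}, which is a sample of $B(p)$ on the slot, conditioned not to consist entirely of ones. In the block of $x$, we let $X^\circ$ equal one on the slots in $W_x^0\cup W_x^1$, and equal the filler on the other slots.

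If $m>1$, then we set $X:=X^\circ$. If $m=1$, then slots are integers, and we add some ones that will make the parity visible. Let $R_i:=1$ if $i=x+j$ for a retained marker $x$ of level zero and some $0\le j<n_0$, and $i\in W_x^{\,j\bmod2}$. Otherwise let $R_i:=0$. Set
$$X_i:=\max(X_i^\circ,R_{i-n_0}).$$
The added ones lie in the territories of retained markers, but outside all blocks. Thus for every $m$, the points of $X$ in the block of $x$ are exactly the elements of $W_x^0\cup W_x^1$.

Let $\omega$ denote the stationary system consisting of the markers and all the random choices made above.

\begin{lemma}
\label{process}
The system $\omega$ is a factor of an i.i.d.\ process, so $X$ is a B-process. Moreover, $X$ stochastically dominates $B(p)$, and if $p<\frac12$, then $h(X)\ge\frac{49}{50}H(2p)$.
\end{lemma}

\begin{proof}
The markers of each level are a function of an irreducible aperiodic finite Markov chain, and such a chain is isomorphic to an i.i.d.\ process \cite{FO}. The remaining choices can be made equivariantly from independent uniform random variables attached to the integers. This proves the first assertion.

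Fix $z\in\{0,1\}$, and at each retained marker $x$ take the option $(x,a)$ with $x+a\equiv z$ modulo two. These options are pairwise compatible. Define $U$ on the block of $x$ to equal one on the slots in $W_x^a$, and to equal the filler on the other slots. Outside the blocks, obtain $U$ by thinning $X^\circ$ independently to density $p$. Then $U\le X$, and by Lemma \ref{options}(i), the conditional law of $U$ given the markers is that of $B(p)$.

Given the markers, $X$ is i.i.d.\ with parameter $2p$ outside the territories. So the entropy bound follows from Lemma \ref{markers}(ii).
\end{proof}

The copy of $B(p)$ in this proof depends on the parity $z$. The next proposition says that every copy of $B(q)$ below $X$ also selects a parity. For a binary sequence $y$, define $S(\omega,y):=0$ unless the origin is a retained marker of level zero. If it is, then set
$$S(\omega,y):=\sum_{j}(-1)^j\,\one\big[\text{slot $j$ is a point of $y$ and belongs to }W_0^{\,j\bmod2}\big],$$
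where the sum is over the slots of the block $[0,n_0)$.

\begin{proposition}
\label{parity}
If $N_0$ is sufficiently large, then the following holds. Let $(\omega,Y)$ be any stationary pair such that $Y$ has the law of $B(q)$ and $Y\le X$. Then there exists a function $\chi$ of $(\omega,Y)$ with values in $\{-1,1\}$ such that $\chi\circ T=-\chi$ and
$$\E\big(\chi\,S(\omega,Y)\big)\ge\frac{\bq}{1500\,m}.$$
\end{proposition}

\section{The proof of Proposition \ref{parity}}
\label{proofprop}

The process $Y$ may depend on the markers in an arbitrary way. We deal with this by asking that $Y$ behave well on all the rows that the ancestors of the origin could occupy.

\begin{proof}[Proof of Proposition \ref{parity}]
Let $E$ be the event that the origin is a marker of level zero. On $E$, let $x_0=0,x_1,x_2,\ldots$ be its line of ancestors, so that $-2L_k\le x_k\le0$. Let $G_k$ be the event that $x_k$ is retained and its block has at most $\nu N_k/20$ spoilt cells, and set $G:=\bigcap_kG_k$. By Lemmas \ref{markers}(i) and \ref{options}(iii), if $N_0$ is large, then
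\begin{equation}
\label{goodomega}
\sum_{k\ge0}\P(G_k^c\mid E)\le\frac1{25}+\frac{2\cdot10^5d^2}{\nu^2N_0}\le0.05 .
\end{equation}

Consider the rows of size $N_k$ whose left endpoints lie in the interval $[-2L_{k+1},2L_{k+1}]$. Let $F_k$ be the event that all of them are regular for $Y$ and that all ordered pairs of disjoint ones are joined in $Y$. Set $F:=\bigcap_kF_k$. These events depend on $Y$ alone. By Lemma \ref{joined} and Remark \ref{regular},
\begin{equation}
\label{goody}
\sum_{k\ge0}\P(F_k^c)\le\theta:=\sum_{k\ge0}\Big(25L_{k+1}e^{-c_1\nu N_k}+300L_{k+1}^2e^{-\nu N_k/3}\Big).
\end{equation}
Note that $n_0\theta\to0$ as $N_0\to\infty$.

For an option $(x,a)$, let $A_x^a$ be the set of unspoilt cells in the block of $x$ that are single for $Y$ and whose point belongs to $W_x^a$. If $x$ has level $k$, then we call the option \dff{popular} when $|A_x^a|\ge\nu N_k/20$.

\begin{claim*}
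On $E\cap G_k\cap G_{k+1}\cap F_k\cap F_{k+1}$, each of $x_k$ and $x_{k+1}$ has exactly one popular option, and these two options are compatible.
\end{claim*}

Since $Y\le X$, every point of $Y$ in the block of a marker $x$ belongs to $W_x^0\cup W_x^1$. The block of $x_k$ is regular and has few spoilt cells, so $|A_{x_k}^0\cup A_{x_k}^1|\ge0.93\,\nu N_k$. Hence $x_k$ has a popular option, and similarly so does $x_{k+1}$.

Let $(x_k,a)$ and $(x_{k+1},a')$ be any popular options. One half of the block of $x_{k+1}$ contains at least $\nu N_{k+1}/40=\nu N_k/20$ cells of $A_{x_{k+1}}^{a'}$. The block of $x_k$ and this half are joined in $Y$. So there is an open edge between $A_{x_k}^a$ and $A_{x_{k+1}}^{a'}$, and Lemma \ref{options}(ii) shows that the two options are compatible. An option at one of the two markers is compatible with only one option at the other. This gives uniqueness and proves the claim.

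By \eqref{goodomega}, \eqref{goody}, and the Borel--Cantelli lemma, almost surely on $E$ the claim applies to all large $k$. Thus for all large $k$ the marker $x_k$ has a unique popular option $(x_k,a_k)$, and the residue of $x_k+a_k$ modulo two is eventually constant. By stationarity, the same is almost surely true for the ancestors of every marker of level zero. By Lemma \ref{markers}(iii), the limiting residue is the same for all these markers; call it $z$. The shift decreases every position by one and does not affect popularity. Hence $\chi:=(-1)^z$ satisfies $\chi\circ T=-\chi$.

It remains to estimate $\chi S$, where $S=S(\omega,Y)$. Set $\mu:=\nu N_0=\bq n_0/m$. On $E\cap G\cap F$ the claim applies to every $k\ge0$, so that $\chi=(-1)^a$, where $(0,a)$ is the only popular option at the origin. Call a point of $Y$ in the block $[0,n_0)$ \dff{ordinary} if its cell is in $A_0^a\setminus A_0^{1-a}$. An ordinary point belongs to $W_0^a$ and not to $W_0^{1-a}$.

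By regularity, at most $1.02\mu-0.98\mu$ points of the block lie in cells that are not single. Among the single cells, at most $\mu/20$ are spoilt and fewer than $\mu/20$ are in $A_0^{1-a}$. So at most $0.14\mu$ points are not ordinary. An ordinary point in slot $j$ contributes $1$ to $\chi S$ if $j\equiv a$ modulo two, and contributes $0$ otherwise. Any other point contributes at least $0$ in the first case, and at least $-1$ in the second. There are at least $0.49\mu$ points with $j\equiv a$. Therefore
$$\chi S\ge0.49\mu-0.14\mu=0.35\mu\quad\text{on }E\cap G\cap F.$$

On $E\cap F$, regularity alone gives $\chi S\ge-0.51\mu$. Also, $|S|\le n_0$ everywhere, and $S=0$ off $E$. Since $\P(E)\ge1/(401n_0)$ and $\mu\le n_0$, we obtain from \eqref{goodomega} and \eqref{goody} that
\begin{align*}
\E(\chi S)&\ge(0.35\cdot0.95-0.51\cdot0.05)\,\mu\,\P(E)-2n_0\theta\\
&\ge\frac{0.3\,\bq}{401\,m}-2n_0\theta .
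\end{align*}
This is at least $\bq/(1500\,m)$ when $N_0$ is large, and the choice of $N_0$ does not depend on the pair $(\omega,Y)$.
\end{proof}

\section{Detecting the parity}
\label{detect}

We fix $N_0$ as in Proposition \ref{parity}.

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
By Lemma \ref{process}, $X$ is a B-process that dominates $B(p)$. Let $(X,Y,Z)$ be a stationary triple in which $(X,Y)$ is a monotone joining of $X$ and $B(q)$, and $(X,Z)$ has the law given by a randomized factor. Lift the triple, and let $\chi$ be given by Proposition \ref{parity}. By Remark \ref{lift}, the pair $(\omega,Z)$ is a factor of an i.i.d.\ process. So Lemma \ref{project} gives $\E(\chi S(\omega,Z))=0$. Consequently,
\begin{align*}
\frac{\bq}{1500\,m}&\le\E\,|S(\omega,Y)-S(\omega,Z)|\\
&\le\sum_{i=0}^{n_0-1}\P(0\text{ is a marker of level zero and }Y_i\ne Z_i)\\
&\le\P(Y_0\ne Z_0).
\end{align*}
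The last step uses stationarity and the fact that markers of level zero are more than $n_0$ apart. Thus we may take $\e=\bq/(1500\,m)$.
\end{proof}

For Theorem \ref{main}, we must detect the parity from $X$ and $Y$ alone. This is the purpose of the added ones.

\begin{proof}[Proof of Theorem \ref{main}]
Set $q_0:=10^5p/\log(1/p)$, and take $p$ small enough that $q_0\le p$. Construct $X$ with $m=1$ and with $q_0$ in place of $q$. By Lemma \ref{process}, it is a B-process that dominates $B(p)$, and $h(X)\ge\frac{49}{50}H(2p)>H(p)$ for small $p$.

Let $(X,Y)$ be a monotone joining of $X$ and $B(q_0)$. Lift it, and let $\chi$ be given by Proposition \ref{parity}. For $0\le j<n_0$, let $f_j$ be the indicator of the event that $Y_0=1$, that $-j$ is a retained marker of level zero, and that $0\in W_{-j}^{\,j\bmod2}$. Then
$$Y_0R_0=\sum_jf_j\qquad\text{and}\qquad S(\omega,Y)=\sum_j(-1)^jf_j\circ T^j .$$
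Since $\chi\circ T^j=(-1)^j\chi$, stationarity gives
\begin{equation}
\label{signal}
\E(\chi Y_0R_0)=\E\big(\chi S(\omega,Y)\big)\ge q_0/1500 .
\end{equation}

We now compare $Y_0R_0$ with $Y_0X_{n_0}$. Since $X_{n_0}=\max(X_{n_0}^\circ,R_0)$ and $Y_0\le\max(X_0^\circ,R_{-n_0})$, we have
\begin{equation}
\label{noise}
0\le Y_0X_{n_0}-Y_0R_0\le X_0^\circ X_{n_0}^\circ+R_{-n_0}X_{n_0}^\circ .
\end{equation}
Condition on the markers. By Lemma \ref{options}(i), the coordinates of $X^\circ$ within one block are independent, and each is one with probability at most $2p$. Distinct blocks are more than $n_0$ apart. So the first term on the right of \eqref{noise} has mean at most $4p^2$. The second term vanishes unless $-n_0$ lies in a block of level zero. In that case $n_0$ lies in the same territory but outside the block, so $X_{n_0}^\circ$ is independent of $R_{-n_0}$, and the term has mean at most $2p^2$.

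From \eqref{signal} and \eqref{noise}, for small $p$ we obtain
$$\E(\chi Y_0X_{n_0})\ge q_0/1500-6p^2>0 .$$
By Lemma \ref{project}, the joining $(X,Y)$ has eigenvalue $-1$.

Now let $q_0<q\le p$, and let $(X,Y')$ be a monotone joining of $X$ and $B(q)$. Take an independent copy $\zeta$ of $B(q_0/q)$, and set $Y_i:=Y_i'\zeta_i$. Then $(X,Y)$ has eigenvalue $-1$, and hence so does $(X,Y',\zeta)$. Taking the product with a mixing system creates no new eigenvalues, so $(X,Y')$ has eigenvalue $-1$.

Finally, a monotone factor $\phi$ would give a monotone joining $(X,\phi(X))$ that is a factor of an i.i.d.\ process, which we have just excluded.
\end{proof}

\section{Constructing almost factors}

In this section $p$ and $q$ are as in Theorem \ref{threshold}(a). Since $H(q)\ge2q\log2$, we have $q\le p/5$.

The plan is to find a randomized factor $V\le X$ that is nearly a copy of $B(p)$. Thinning $V$ gives a process that is nearly a copy of $B(q)$. Repairing it requires some ones of $X$ outside $V$, and each of these reveals information that may force further repairs. The next proposition shows that the repairs are few when $H(q)$ is small compared with $p$.

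We use the standard properties of entropy and mutual information; see \cite{CT}. We write $D(a\|p)$ for the relative entropy of the Bernoulli law with parameter $a$ with respect to the one with parameter $p$. For a vector $Y$, we write $Y_{\ne i}$ for the vector with coordinate $i$ removed.

\begin{proposition}
\label{repair}
Let $\delta>0$, and let $V\le X$ be random elements of $\{0,1\}^n$. Suppose that $X$ stochastically dominates $n$ coordinates of $B(q)$, that $\P(V_i=1)=p$ for every $i$, and that $H(V)\ge n(H(p)-\delta)$. Then we can construct $Y$ and $Z$ jointly with $(X,V)$ so that the following hold.
\begin{enumerate}[(i)]
\item The $Y_i$ are independent with $\P(Y_i=1)=q$, and $Y\le X$.
\item Given $(X,V)$, the $Z_i$ are independent with means $(q/p)V_i$.
\item We have $\sum_i\P(Y_i\ne Z_i)\le2\sqrt\delta\,n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sigma:=(X,V)$, and let $\eta\in(0,\frac12)$. The joint laws of $(\sigma,Y)$ that have the given law for $\sigma$ and satisfy (i) form a nonempty compact set. Choose one that maximizes
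$$H(Y\mid\sigma)-\log(1/\eta)\sum_{i=1}^n\P(Y_i=1,V_i=0).$$

We first describe the maximizer at one coordinate $i$. Condition on $Y_{\ne i}=y$, and set
$$r(\sigma):=\P(Y_i=1\mid\sigma,Y_{\ne i}=y).$$
We may replace $r$ by any function with values in $[0,1]$ that vanishes when $X_i=0$ and has conditional mean $q$, and (i) will still hold. By the chain rule, $r$ maximizes the conditional mean of
$$H(r)-\log(1/\eta)\,r\,(1-V_i)$$
among these functions. By strict concavity, $r$ is a constant $s$ on $\{V_i=1\}$ and a constant $s'$ on $\{V_i=0,X_i=1\}$. Let $a$ and $b$ be the conditional probabilities of these two events, and set $u:=bs'$. Then $as+u=q$.

We claim that
\begin{equation}
\label{usage}
u\le\eta\quad\text{if }a\ge p/2 .
\end{equation}
In this case $s\le2q/p<\frac12$, so $H'(s)>0$. Suppose that $b>0$ and $s'>\eta$, so that $H'(s')<\log(1/\eta)$. Increase $s$ at rate $1/a$ and decrease $s'$ at rate $1/b$. This preserves the mean, and changes the objective at the rate $H'(s)-H'(s')+\log(1/\eta)$, which is positive and possibly infinite. This contradicts maximality and proves \eqref{usage}.

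Since $r$ is constant on $\{V_i=1\}$, concavity gives
$$I(Y_i;\sigma\mid V_i,Y_{\ne i}=y)\le(1-a)H\Big(\frac u{1-a}\Big)\le H(u),$$
where the middle term is read as zero if $a=1$. If $a\ge p/2$, then $H(u)\le H(\eta)$. If $a<p/2$, then
$$D(a\|p)\ge D(p/2\,\|\,p)\ge\frac{1-\log2}{2}\,p\ge\frac p7\ge2H(q)\ge2H(u).$$
In both cases,
\begin{equation}
\label{leak}
I(Y_i;\sigma\mid V_i,Y_{\ne i}=y)\le H(\eta)+\tfrac12D(a\|p).
\end{equation}
Set $a_i:=\P(V_i=1\mid Y_{\ne i})$, and note that $\E D(a_i\|p)=I(V_i;Y_{\ne i})$.

Next we sum over the coordinates. The entropy assumption on $V$ and subadditivity give
$$\sum_iI(V_i;Y)\le n\delta+I(V;Y)\le n\delta+I(\sigma;Y).$$
On the other hand, the $Y_i$ are independent, and Han's inequality gives $H(Y\mid\sigma)\ge\sum_iH(Y_i\mid\sigma,Y_{\ne i})$. So
$$I(\sigma;Y)\le\sum_iI(Y_i;\sigma\mid Y_{\ne i}).$$
By the chain rule,
\begin{align*}
I(V_i;Y)&=I(V_i;Y_i\mid Y_{\ne i})+I(V_i;Y_{\ne i}),\\
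I(Y_i;\sigma\mid Y_{\ne i})&=I(V_i;Y_i\mid Y_{\ne i})+I(Y_i;\sigma\mid V_i,Y_{\ne i}).
\end{align*}
Cancelling the common terms and using \eqref{leak}, we obtain
$$\sum_i\E D(a_i\|p)\le n\delta+nH(\eta)+\frac12\sum_i\E D(a_i\|p).$$
Pinsker's inequality, $2(a-p)^2\le D(a\|p)$, now gives
\begin{equation}
\label{posterior}
\frac1n\sum_i\E|a_i-p|\le\sqrt{\delta+H(\eta)} .
\end{equation}

We return to a single coordinate. By \eqref{usage} and $u\le q$, we always have $u\le\eta+(2q/p)|a-p|$. Hence, given $Y_{\ne i}=y$, the mean of $|r-(q/p)V_i|$ is
$$a|s-q/p|+u\le(q/p)|a-p|+2u\le|a-p|+2\eta,$$
where we used $as+u=q$ and $q\le p/5$.

Finally, let $\xi_1,\ldots,\xi_n$ be independent uniform random variables that are independent of $\sigma$. Generate the maximizing $Y$ recursively, together with $Z$, by
$$Y_i:=\one\big[\xi_i\le\P(Y_i=1\mid\sigma,Y_1,\ldots,Y_{i-1})\big],\qquad Z_i:=\one[\xi_i\le(q/p)V_i].$$
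Then (i) and (ii) hold. The conditional probability in this definition is a conditional expectation of $\P(Y_i=1\mid\sigma,Y_{\ne i})$. So Jensen's inequality gives $\P(Y_i\ne Z_i)\le\E|a_i-p|+2\eta$. By \eqref{posterior}, we obtain (iii) when $\eta$ is sufficiently small.
\end{proof}

\begin{lemma}
\label{backing}
Let $X$ be a process that stochastically dominates $B(p)$, and let $\delta>0$. Then $X$ has a randomized factor $V\le X$ with $\P(V_0=1)=p$ and $h(V)\ge H(p)-\delta$.
\end{lemma}

\begin{proof}
For each $\ell\ge1$, fix a monotone coupling of $\ell$ consecutive coordinates of $X$ with $\ell$ coordinates of $B(p)$. Cut $\Z$ into intervals at the ones of an independent copy of $B(\beta)$, where $\beta>0$ is small. Given $X$ and the cuts, sample $V$ independently on each interval $I$, using the conditional law given $X_I$ under the coupling of length $|I|$. Then $V$ is a randomized factor and $V\le X$. Given the cuts, each $V_I$ is i.i.d.\ with parameter $p$.

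Choose $C$ so that $H(X_I)\le|I|(h(X)+\delta/2)+C$ for every finite interval $I$. Condition on the cuts. Let $I_1,\ldots,I_k$ be the intervals contained in $[1,n]$, and let $J$ be their union. The quantity $\sum_jH(X_{I_j})-H(X_J)$ is the relative entropy of the law of $X_J$ with respect to the product of its marginals on the $I_j$. It cannot increase when we pass each $X_{I_j}$ through its own channel. Since $H(X_J)\ge|J|h(X)$, it follows that
$$|J|H(p)-H(V_J)\le\sum_jH(X_{I_j})-H(X_J)\le\delta|J|/2+kC .$$
Average over the cuts, divide by $n$, and let $n\to\infty$. As conditioning reduces entropy, we obtain $h(V)\ge H(p)-\delta/2-\beta C$. It suffices to take $\beta C\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
Choose $\delta>0$ with $2\sqrt\delta<\e$, and let $V$ be given by Lemma \ref{backing}. Obtain $Z$ from $V$ by keeping each one independently with probability $q/p$. Then $Z$ is a randomized factor of $X$.

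For every $n$ we have $H(V_1,\ldots,V_n)\ge nh(V)$, so Proposition \ref{repair} applies on $[1,n]$. It gives a triple $(X,Y,Z)$ on this interval in which $(X,Z)$ has the law just described, $Y$ is i.i.d.\ with parameter $q$, and $Y\le X$. Extend the triple by zeros, shift it by a uniform element of $[1,n]$, and take a weak-star limit point as $n\to\infty$. The limit is stationary and has the same three properties on all of $\Z$. It also satisfies $\P(Y_0\ne Z_0)\le2\sqrt\delta<\e$.
\end{proof}

\section{Some other examples}

Theorem \ref{main} concerns all monotone joinings, so it also obstructs maps in the opposite direction.

\begin{proof}[Proof of Corollary \ref{reverse}]
Take $X$ and $q<\frac12$ as in Theorem \ref{main}, and set $X_i':=1-X_i$. Let $U$ be i.i.d.\ on $\{0,1,2\}$ with probabilities $(q,\frac{1-q}2,\frac{1-q}2)$, and set $Y_i:=\one[U_i=0]$. Then $Y$ is a copy of $B(q)$ and $U\ge1-Y$. Since $X$ dominates $Y$, the process $U$ dominates $X'$. Also,
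$$h(U)=H(q)+(1-q)\log2>\log2\ge h(X').$$
As $X'$ is isomorphic to an i.i.d.\ process, it is a factor of $U$ by Sinai's theorem. If $\phi$ were a monotone factor map from $U$ to $X'$, then $(1-\phi(U),Y)$ would be a monotone joining of $X$ and $B(q)$ that is a factor of $U$. This contradicts Theorem \ref{main}.
\end{proof}

The example also transfers to other groups, including $\Z^d$ and the free groups. On these groups, the existence of an invariant monotone coupling between two factors of i.i.d.\ processes does not guarantee one that is itself such a factor.

\begin{corollary}
Let $\Gamma$ be a countable group with an element $\gamma$ of infinite order, and let $p$ and $q$ be as in Theorem \ref{main}. There exists a binary factor of an i.i.d.\ process on $\Gamma$ that has an invariant monotone coupling with the i.i.d.\ process of density $p$, but has no monotone coupling with the i.i.d.\ process of density $q$ that is a factor of an i.i.d.\ process.
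\end{corollary}

\begin{proof}
Place independent copies of the process $X$ of Theorem \ref{main} on the left cosets of $\langle\gamma\rangle$, each ordered by right multiplication by $\gamma$. Applying a coding of $X$ along each coset shows that the result is a factor of an i.i.d.\ process on $\Gamma$. Independent copies of a monotone joining of $X$ and $B(p)$ give the invariant coupling.

An i.i.d.\ process on $\Gamma$ is also an i.i.d.\ process for the action of $\langle\gamma\rangle$, with a larger alphabet. So a monotone coupling that is a factor of it would restrict, on $\langle\gamma\rangle$, to a monotone joining of $X$ and $B(q)$ that is a factor of an i.i.d.\ process on $\Z$. Theorem \ref{main} excludes this.
\end{proof}

\end{document}
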